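\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\newtheorem*{Theorem*}{Theorem}

\newcommand\defn[1]{{\bf #1}}
\newcommand\CC{{\mathbb C}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\NN{{\mathbb N}}
\newcommand\PP{{\mathbb P}}
\newcommand\Aff{{\mathbb A}}
\newcommand\Gm{{\mathbb G}_m}
\newcommand\calO{{\mathcal O}}
\newcommand\calF{{\mathcal F}}
\newcommand\calR{{\mathcal R}}
\newcommand\rhocek{{\check\rho}}
\newcommand\wt{\widetilde}
\newcommand\iso{\cong}
\newcommand\sing{{\rm sing}}
\newcommand\nc{{\rm log}}
\newcommand\quot{X/\!/_{StMap}\,\rhocek}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}

\begin{document}
\pagestyle{plain}

\title{Strict resolutions and anticanonical boundaries of Richardson varieties}
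\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Knutson used stable maps to resolve a complex Richardson variety
$X\subseteq G/P$ without making any choices. His resolution is an orbifold,
it modifies smooth points, and he conjectured that its boundary is
anticanonical. We give a choice-free resolution of $X$ by a smooth
projective scheme over $\ZZ$ which, in every characteristic, is an
isomorphism over the smooth locus and has a simple normal crossings divisor
over the singular locus. It comes from a family of explicit iterated
weighted blow-ups, whose largest member is Knutson's orbifold. We compute
their canonical classes. This proves the conjecture for every $G/B$, and
shows that for $G/P$ it holds exactly when the dual complex is a sphere.
Two examples show that a choice-free resolution by a manifold can in general
keep neither the anticanonical boundary nor Knutson's stratification.
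\end{abstract}

\maketitle

{\small\tableofcontents}

\section{Introduction}

Let $G$ be a split reductive group over $\ZZ$, with opposite Borel subgroups
$B,B_-$, torus $T=B\cap B_-$ and Weyl group $W$, and let $P\geq B$ be
parabolic. For $w\in W/W_P$ write $C^w:=BwP/P$ and $C_w:=B_-wP/P$, with
closures $X^w$ and $X_w$. Given $\lambda<\mu$, we study the
\defn{Richardson variety}, its open part, and its \defn{boundary}:
$$ X=X_\lambda^\mu:=X_\lambda\cap X^\mu,\qquad
U_\lambda^\mu:=C_\lambda\cap C^\mu,\qquad
\partial X:=X\setminus U_\lambda^\mu. $$

The usual resolutions of $X$ \cite{Brion,Escobar} depend on reduced words.
Over $\CC$, Knutson \cite{Knutson} found one that depends on nothing.
Let $\Gm$ act through the coweight $\rhocek$. His stable map quotient $\quot$
compactifies the space of orbits in $U_\lambda^\mu$, and the same
construction for $X\times\PP^1$ gives a resolution $\wt X\to X$. He points
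out that $\wt X$ is only an orbifold, and that it is not \defn{strict},
i.e.\ not an isomorphism over the smooth locus of $X$. He conjectures that
the divisor of nodal curves is anticanonical. We address all three points.
\begin{itemize}
\item There is a choice-free $T$-equivariant resolution $\widehat X\to X$,
  with $\widehat X$ a {\em scheme}, smooth and projective over $\ZZ$. Over
  every field it is strict, and the preimage of the singular locus is a
  simple normal crossings divisor, or ``sncd''
  (theorem \ref{thm:manifold}).
\item It is obtained from one of a family of explicit orbifold resolutions
  $Y_{I,J}$ over $\ZZ$, whose exceptional divisors are sncds with order
  complexes as dual complexes (theorem \ref{thm:orbifold}). The smallest of
  these is strict. Another is a log resolution that modifies only the
  points where $\partial X$ is not already an sncd in a smooth variety.
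  The largest is $\wt X$ (theorem \ref{thm:compare}).
\item For $P=B$, in every Lie type, the boundaries of all these orbifolds
  and of $\quot$ are anticanonical. For general $P$ we find the correction
  term, and it vanishes exactly when the order complex of $(\lambda,\mu)$
  is a sphere (theorem \ref{thm:anticanonical}).
\item The last two items do need orbifolds. Already for flags in $\CC^3$,
  no choice-free log resolution by a manifold has anticanonical boundary.
  For a Richardson fourfold of flags in $\CC^5$, no equivariant resolution
  by a manifold has a boundary stratified like Knutson's
  (theorem \ref{thm:no}).
\end{itemize}

Knutson proves the sncd property for Grassmannians and $GL_n/B$
\cite[theorem 4]{Knutson}. Gao, Gui, Zeng and Zhang extend it to all $G/B$,
on the way to computing the cohomology ring of the quotient
\cite[\S2.1]{GGZZ}. Toward the conjecture, \cite[\S8]{Knutson} checks the
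necessary condition on fixed-point weights for $GL_n/B$, and asks what
happens when the dual complex is a ball.

Strictness of Bott-Samelson resolutions was studied by Da Silva
\cite{DaSilva}, who found that $X^{45312}$ has no strict one. In
characteristic $0$ the bare existence of a strict resolution is of course
due to Hironaka, and general resolution theorems in characteristic $p$ have
recently been announced (see \cite{Report}). We use none of these, and
resolution over fields does not provide a single model smooth over $\ZZ$.
Our $\widehat X$ has two limitations. Its last step is Bergh's
destackification algorithm \cite{Bergh}, so it is less explicit than
$Y_{I,J}$. And like $\wt X$, it is equivariant for $T$ but is not claimed to
be so for the whole stabilizer of $X$ in $G$.

The idea is to let an orbit break only at prescribed fixed points, for
instance the singular ones. In place of stable maps we use chains of points
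joined by Drinfeld's degeneration of the graph of a circle action
\cite{Drinfeld}. The scheme of weighted blow-ups followed by
destackification is the one used in characteristic $0$ in \cite{ATW}; here
the centers and weights come from the circle action.

In \S\ref{sec:slices} we collect the local geometry of $X$, and in
\S\ref{sec:chains} we show that the singularities of the space of chains
come only from the two ends of a chain. The resolutions are built in
\S\ref{sec:resolutions} and compared with Knutson's in \S\ref{sec:stable}.
We compute canonical classes in \S\ref{sec:anticanonical}, and give the two
obstructions in \S\ref{sec:no}.

\section{Slices of Richardson varieties}\label{sec:slices}

\subsection{Conventions}

Until \S\ref{sec:stable} we work over $\ZZ$, and intersections are
scheme-theoretic. We may take $G$ adjoint, so that the sum $\rhocek$ of the
fundamental coweights is a cocharacter of $T$. Write $t\cdot p$ for
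$\rhocek(t)p$. We identify $W/W_P$ with the set $W^P$ of minimal coset
representatives, and put $d:=\ell(\mu)-\ell(\lambda)$.

We use two standard facts. First, $X^w$ and $X_w$ are flat over $\ZZ$ with
integral normal geometric fibers \cite[chapter II.14]{Jantzen}. Second,
$U_x^y$ is nonempty exactly when $x\leq y$; then, over any algebraically
closed field, $C_x$ and $C^y$ meet transversely, and $U_x^y$ is irreducible
of dimension $\ell(y)-\ell(x)$ and dense in $X_x^y$ \cite{Richardson}.

\subsection{Product charts}

The following two-sided form of the Kazhdan-Lusztig lemma is from
\cite{KWY}. We recall the proof, to see that it works over $\ZZ$.

\begin{Lemma}\label{lem:chart}
  There is a $T$-equivariant isomorphism
  $(a_w,r_w)\colon wC_e\to C^w\times C_w$, identifying $C^w$ with
  $C^w\times\{w\}$ and $C_w$ with $\{w\}\times C_w$ in the obvious way.
  Moreover $p\in B_-\,a_w(p)$ and $p\in B\,r_w(p)$, by group elements
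  depending algebraically on $p$.
\end{Lemma}

\begin{proof}
  Let $N$ be the $w$-conjugate of the unipotent radical of the parabolic
  opposite to $P$. It acts simply transitively on $wC_e$, and is the product
  in either order of $N_+=N\cap B$ and $N_-=N\cap B_-$. For
  $n=gh=h'g'$ with $g,g'\in N_+$ and $h,h'\in N_-$, put $a_w(nw):=g'w$ and
  $r_w(nw):=hw$. The factorization $g'h^{-1}=h'^{-1}g$ recovers $g$, hence
  $n$, from $(g',h)$.
\end{proof}

So $X$ is covered by the open sets
$$ \Omega_w:=X\cap wC_e\ \iso\ A_w\times R_w,\qquad
A_w:=X_\lambda\cap C^w,\quad R_w:=X^\mu\cap C_w,\qquad w\in[\lambda,\mu], $$
and $\Omega_w$ meets $C^y$ only if $y\geq w$. Since
$X_\lambda\cap wC_e\iso A_w\times C_w$ and $X^\mu\cap wC_e\iso C^w\times R_w$,
the \defn{slices} $A_w,R_w$ are flat over $\ZZ$ with integral normal
geometric fibers. The formulas
$$ t*a:=t\cdot a\quad(a\in A_w),\qquad\qquad
t*r:=t^{-1}\cdot r\quad(r\in R_w) $$
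extend to $t\in\Aff^1$, with $0*a=0*r=w$. They make $\calO(A_w)$ and
$\calO(R_w)$ into $\NN$-graded rings, with $\ZZ$ in degree $0$.

\begin{Lemma}\label{lem:transverse}
  For $\lambda\leq x\leq y\leq\mu$, the map
  $(a_x,r_y)\colon\Omega_x\cap\Omega_y\to A_x\times R_y$
  is smooth along its fiber $U_x^y$ over $(x,y)$.
\end{Lemma}

\begin{proof}
  On $xC_e\cap yC_e$, the maps $a_x$ and $r_y$ are smooth, and their fibers
  $C_x$ and $C^y$ are transverse. So $(a_x,r_y)$ is smooth along $U_x^y$ as
  a map to $C^x\times C_y$. By lemma \ref{lem:chart}, our map is its base
  change to $A_x\times R_y$.
\end{proof}

\subsection{The singular locus, in all characteristics}

By a \defn{pair of ideals} we mean a subset $I\subseteq[\lambda,\mu)$ closed
downward in $[\lambda,\mu]$, and a subset $J\subseteq(\lambda,\mu]$ closed
upward. Its \defn{center} is the closed subset
$$ E_{I,J}:=\bigcup_{w\in I}X_\lambda^w\ \cup\ \bigcup_{w\in J}X_w^\mu
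\ =\bigcup_{x\in J\text{ or }y\in I}U_x^y\ \subseteq\ \partial X. $$

Let $I_\sing$ be the set of $w\in[\lambda,\mu]$ at which the complex variety
$X^\mu$ is singular. Let $I_\nc\supseteq I_\sing$ also contain those $w$ at
which the divisors $X^{\mu'}$, $\mu'\lessdot\mu$, fail to form an sncd.
Define $J_\sing\subseteq J_\nc$ in the same way from $X_\lambda$. These give
two pairs of ideals, as the loci in question are closed and stable under $B$
or $B_-$.

The next lemma is in the spirit of the familiar smoothness criteria using
$T$-stable curves.

\begin{Lemma}\label{lem:char}
  Whether $R_w$ is smooth at $w$ does not depend on the characteristic, and
  if $w\notin I_\sing$ then $R_w$ is smooth over $\ZZ$. In that case,
  whether the divisors $R_w\cap X^{\mu'}$, $\mu'\lessdot\mu$, form an sncd
  at $w$ does not depend on the characteristic either, and if
  $w\notin I_\nc$ they form an sncd in $R_w$ relative to $\ZZ$.
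  The same holds for $A_w$, $J_\sing$, $J_\nc$.
\end{Lemma}

\begin{proof}
  The cell $C_w$ is an affine space whose $T$-weights are pairwise
  nonproportional roots. So over any algebraically closed field, its
  $T$-stable curves are the coordinate axes. The axis of weight $\beta$ lies
  in $R_w$ iff $s_\beta w\leq\mu$ in $W/W_P$. Let $\Phi$ be the set of these
  $\beta$, and $g\colon R_w\to\Aff^\Phi$ the coordinate projection.

  A closed $T$-stable subset of $C_w$ of positive dimension contains a
  $T$-stable curve, by Borel's fixed point theorem applied to its $\Proj$.
  Hence $g^{-1}(0)$ is a point over each field, and $g$ is finite there by
  the graded Nakayama lemma. In particular
  $m:=\ell(\mu)-\ell(w)\leq\#\Phi$.

  Say $R_w$ is smooth at $w$ in characteristic $0$. Its tangent space
  contains the axes in $\Phi$, so $\#\Phi=m$ and they span it. The
  coordinates in $\Phi$ then generate the graded ring of $R_w$, so $g$ is an
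  isomorphism in characteristic $0$. In characteristic $p$, the map $g^*$ is
  injective, since $g$ is finite and both sides have dimension $m$. By
  flatness the graded pieces of its source and target have the same
  dimensions as in characteristic $0$, so $g^*$ is bijective. Thus $R_w$ is
  smooth over $\ZZ$. Conversely, smoothness at $w$ in characteristic $p$
  implies it in characteristic $0$, as the smooth locus of a flat morphism
  is open.

  The divisors $R_w\cap X^{\mu'}$ are slices of the same kind. So their
  smoothness is independent of the field, and when they are smooth their
  tangent spaces at $w$ are spanned by sets of axes that are independent of
  the field. This gives the claim about sncds at $w$. It spreads to all of
  $R_w$, because the locus where it fails is closed and $\Gm$-stable.
\end{proof}

Under the map of lemma \ref{lem:transverse}, the components
$X_{\lambda'}^\mu$ and $X_\lambda^{\mu'}$ of $\partial X$ are the preimages
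of $(A_x\cap X_{\lambda'})\times R_y$ and $A_x\times(R_y\cap X^{\mu'})$.
So we get the following (compare \cite{BilleyCoskun,KWY}).

\begin{Corollary}\label{cor:sing}
  Over every algebraically closed field, the singular locus of $X$ is
  $E_{I_\sing,J_\sing}$. The locus where $X$ is singular or $\partial X$
  is not an sncd is $E_{I_\nc,J_\nc}$.
\end{Corollary}

\section{Chains of orbits}\label{sec:chains}

\subsection{Links}

For $w\in[\lambda,\mu]$, embed $\Gamma_w:=A_w\times\Aff^1\times R_w$ as a
closed subscheme of $\Omega_w\times\Aff^1\times\Omega_w$ by
\begin{equation}\label{eq:link}
  (a,t,r)\mapsto(p,t,q),\qquad p=(a,\,t*r),\quad q=(t*a,\,r).
\end{equation}
Where $t\neq0$ this is the graph $q=t\cdot p$ of the action on $\Omega_w$.
Let $\Gamma$ be the scheme-theoretic closure of the graph of the action on
$X$, taken inside the open set
$$ (X\times\Gm\times X)\ \cup\ \bigcup_w\ \Omega_w\times\Aff^1\times\Omega_w
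\quad\subseteq\quad X\times\Aff^1\times X. $$
As $t$ is not a zerodivisor on $\Gamma_w$, the scheme $\Gamma$ has an open
cover by the graph and the $\Gamma_w$. Its fiber over $t=0$ is
$\coprod_w A_w\times R_w$. This is Drinfeld's interpolation
\cite{Drinfeld}, written in charts.

Call a point $(p,t,q)$ of $\Gamma$ a \defn{link}. If $t=0$, call it
\defn{broken}; then $p\in C^w$ and $q\in C_w$ for a unique $w$, its
\defn{node}. The space of \defn{chains} with $n$ links is
$$ \Gamma^{(n)}:=\Gamma\times_X\cdots\times_X\Gamma
=\{(p_0,t_1,p_1,\ldots,t_n,p_n)\colon (p_{i-1},t_i,p_i)\in\Gamma\},
\qquad \Gamma^{(0)}:=X. $$
It carries the diagonal action of $T$, and a commuting action of $\Gm^{n+1}$
by $p_i\mapsto h_i\cdot p_i$, $t_i\mapsto h_ih_{i-1}^{-1}t_i$.

\subsection{The local structure of the space of chains}

\begin{Proposition}\label{prop:local}
  Let $z\in\Gamma^{(n)}$ have $p_0(z)\in C_x$ and $p_n(z)\in C^y$. Then the map
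  $$ \phi:=\big(a_x(p_0),\,t_1,\ldots,t_n,\,r_y(p_n)\big), $$
  from a neighborhood of $z$ to $A_x\times\Aff^n\times R_y$, is smooth at $z$.
\end{Proposition}

\begin{proof}
  We induct on $n$, the case $n=0$ being lemma \ref{lem:transverse}. Let
  $\phi'$ be the map associated to $z$ with its last link removed.

  If $t_n(z)\neq0$, then $p_{n-1}(z)\in C^y$, and near $z$ we have
  $\Gamma^{(n)}=\Gamma^{(n-1)}\times\Gm$ and
  $r_y(p_n)=t_n\cdot r_y(p_{n-1})$. So $\phi$ is $\phi'\times{\rm id}_{\Gm}$
  followed by an automorphism.

  Now let the last link be broken, with node $w$. Then $p_{n-1}(z)\in C^w$,
  so the last entry of $\phi'$ is $r_w(p_{n-1})$. By \eqref{eq:link},
  $\Gamma_w$ is the base change of $r_w\colon\Omega_w\to R_w$ along
  $\Aff^1\times R_w\to R_w$, $(t,r)\mapsto t*r$. Hence
  $$ \psi:=\big(a_x(p_0),\,t_1,\ldots,t_n,\,r_w(p_n)\big) $$
  is a base change of $\phi'$, and is smooth at $z$. In particular
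  $t_n\colon\Gamma^{(n)}\to\Aff^1$ is flat at $z$.

  By the fibral criterion \cite[17.8.2]{EGA} over this $\Aff^1$, it remains
  to check that $\phi$ is smooth at $z$ after setting $t_n=0$. There
  $p_n=r_w(p_n)$, so $\phi$ is $\psi$ followed by
  $r_y\colon R_w\cap\Omega_y\to R_y$ in the last entry. The latter map is
  smooth at $p_n(z)\in U_w^y$, being the base change to $\{w\}\times R_y$ of
  the map $(a_w,r_y)$ from lemma \ref{lem:transverse}.
\end{proof}

\begin{Corollary}\label{cor:flat}
  The map $(t_1,\ldots,t_n)\colon\Gamma^{(n)}\to\Aff^n$ is flat. Over any
  algebraically closed field, $\Gamma^{(n)}$ is a normal variety with
  $X\times\Gm^n$ as a dense open set.
\end{Corollary}

\section{The resolutions}\label{sec:resolutions}

\subsection{The stacks $Y_{I,J}$}

Fix a pair of ideals, and for $1\leq i\leq d$ let
$$ I_i:=\{w\in I\colon\ell(w)=\ell(\lambda)+i-1\},\qquad
J_i:=\{w\in J\colon\ell(w)=\ell(\mu)-i+1\}. $$
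We use chains with $2d$ links, numbered outward from the middle:
$$ (p_{-d},t_{-d},\ldots,p_{-1},t_{-1},\ p_0,\ t_1,p_1,\ldots,t_d,p_d). $$
Let $Z_{I,J}\subseteq\Gamma^{(2d)}$ be the open subscheme on which
\begin{enumerate}
\item[(Z1)] for $i>0$, if link $i$ is broken then its node is in $I_i$, and
  if link $-i$ is broken then its node is in $J_i$;
\item[(Z2)] $p_d\notin\bigcup_{w\in I}C^w$ and
  $p_{-d}\notin\bigcup_{w\in J}C_w$.
\end{enumerate}
Let $H\iso\Gm^{2d}$ be the group that rescales the points $p_i$ with
$i\neq0$, and define
$$ Y_{I,J}:=[Z_{I,J}/H],\qquad f:=p_0\colon Y_{I,J}\to X,\qquad
D:=\Big\{\prod\nolimits_i t_i=0\Big\}\subseteq Y_{I,J}. $$
The map $f$ is $T$-equivariant.

\subsection{Weighted blow-ups}\label{ssec:blowups}

Our stacks will be \defn{tame} \cite{AOV}, meaning that they have finite
inertia and linearly reductive stabilizers. In characteristic $0$ such stacks
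are Deligne-Mumford.

We recall a standard construction (see \cite{QuekRydh}). Let $\mathcal Y$ be
a proper tame stack with projective coarse space, and $\calR$ a finitely
generated $\NN$-graded $\calO_{\mathcal Y}$-algebra with
$\calR_0=\calO_{\mathcal Y}$. Its \defn{stacky Proj}
$[(\Spec\calR\setminus V(\calR_+))/\Gm]$ is again proper and tame. The coarse
space of this is again projective, being $\Proj$ of the pushforward of
$\calR$ to the coarse space of $\mathcal Y$. (Locally $\mathcal Y$ is a
quotient by a finite group scheme, and $\calR$ is finite over its invariants.)

\begin{Proposition}\label{prop:proper}
  The stack $Y_{I,J}$ is proper over $\ZZ$ and tame, with diagonalizable
  stabilizers and projective coarse space. The map $f$ is an isomorphism
  over $X\setminus E_{I,J}$, and $f^{-1}(E_{I,J})=D$ as sets.
\end{Proposition}

\begin{proof}
  Let $V_i\subseteq X$ be the complement of the $C^w$ with
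  $w\in I_1\cup\cdots\cup I_i$; it is open, and $V_0=X$. Assume (Z1). If
  $0\leq i<d$ and $p_i$ lies in one of those cells, then link $i+1$ cannot
  be broken, so $p_{i+1}$ lies in the same cell. Hence the condition on
  $p_d$ in (Z2) is equivalent to asking that $p_i\in V_i$ for all $i\geq0$.

  The $A_w$ with $w\in I_i$ are disjoint closed subschemes of $V_{i-1}$, and
  the neighborhood $\Omega_w\subseteq V_{i-1}$ of each misses the others.
  Define $T$-stable ideal sheaves $\calF_m$, $m\in\ZZ$, on $V_{i-1}$ to be
  $\calO(A_w)\otimes\calO(R_w)_{\geq m}$ on these $\Omega_w$, and the unit
  ideal away from the $A_w$. Consider the extended Rees algebra
  $\bigoplus_{m\in\ZZ}\calF_m\,t^{-m}$. Away from the $A_w$ its spectrum is a
  product with $\Gm$. Over $\Omega_w$ its spectrum is $\Gamma_w$, because a
  function $g$ of degree $m$ on $R_w$ satisfies $g(r)=t^{-m}g(r_w(p))$.
  So the spectrum is the scheme of links $(p,t,q)$ with $p\in V_{i-1}$ that
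  are unbroken or have node in $I_i$.

  The part with $m>0$ vanishes exactly where $r=w$ in one of these charts,
  which is where $q\notin V_i$. Inverting any homogeneous element with $m>0$
  makes the terms with $m<0$ redundant. Therefore the links with $q\in V_i$,
  modulo rescaling $q$, form the stacky Proj of
  $\bigoplus_{m\geq0}\calF_m$. This is the weighted blow-up of $V_{i-1}$
  along the $A_w$, $w\in I_i$.

  Now build $Y_{I,J}$ from $X$ one link at a time. Adding link $i$, together
  with the $i$th factor of $H$, takes the stacky Proj of the pullback of this
  algebra along the map $p_{i-1}$ to $[V_{i-1}/\Gm]$. The negative links are
  added in the same way, with the two slices exchanged. Finally the
  stabilizers are subgroups of $H$, so are diagonalizable.

  If a positive link is broken, let $w\in I$ be the node of the first such.
  Then $p_0\in C^w$, so $p_0\in E_{I,J}$. Negative links are similar. If no
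  link is broken, then all the $p_i$ lie in one orbit, and (Z2) says that
  $p_0\notin E_{I,J}$. These chains form
  $(X\setminus E_{I,J})\times\Gm^{2d}$, with $H$ simply transitive on the
  second factor.
\end{proof}

\subsection{Smoothness, and the dual simplicial complex}

The \defn{dual simplicial complex} of an sncd has a vertex for each
component, and a face for each set of components with a common point. Let
$D_{(w,1)}$, $w\in I$, be the part of $D$ where a positive link is broken
with node $w$. Define $D_{(w,0)}$, $w\in J$, using negative links.

\begin{Theorem}\label{thm:orbifold}
  Let $I\supseteq I_\sing$ and $J\supseteq J_\sing$.
  \begin{enumerate}
  \item The stack $Y_{I,J}$ is smooth over $\ZZ$, and $D$ is an sncd
    relative to $\ZZ$.
  \item Over any algebraically closed field, the components of $D$ are the
    $D_{(w,\epsilon)}$, and their nonempty intersections are irreducible.
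    The dual simplicial complex is the order complex of the subposet
    $(J\times\{0\})\cup(I\times\{1\})$ of $[\lambda,\mu]\times\{0<1\}$.
  \item If $I\supseteq I_\nc$ and $J\supseteq J_\nc$, then
    $f^{-1}(\partial X)$ is also the support of an sncd relative to $\ZZ$.
  \end{enumerate}
\end{Theorem}

By corollary \ref{cor:sing}, then, $Y_{I_\sing,J_\sing}$ is a strict orbifold
resolution in every characteristic. Likewise $Y_{I_\nc,J_\nc}$ is an orbifold
log resolution of $(X,\partial X)$ that modifies only the points it must.

\begin{proof}
  (1) Let $z\in Z_{I,J}$ have $p_{-d}(z)\in C_x$ and $p_d(z)\in C^y$. By
  (Z2), $x\notin J$ and $y\notin I$, so $A_x$ and $R_y$ are smooth over
  $\ZZ$ by lemma \ref{lem:char}. By proposition \ref{prop:local}, the map
  $(t_i)\colon Z_{I,J}\to\Aff^{2d}$ is smooth at $z$.

  (2) Between successive broken links, with nodes $w$ and $w'$, there lies a
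  point of $C_w\cap C^{w'}$, so $w\leq w'$. Hence divisors with a common
  point are indexed by a totally ordered subset of the poset. Conversely,
  take $(w_1,\epsilon_1)<\cdots<(w_m,\epsilon_m)$ in the poset. The links to
  which (Z1) assigns these nodes are distinct and occur in this order. The
  locus in $Z_{I,J}$ where exactly these links are broken, with these nodes, is
  $$ \Big(A_{w_1}\setminus\bigcup_{w\in J}C_w\Big)\times
  U_{w_1}^{w_2}\times\cdots\times U_{w_{m-1}}^{w_m}\times
  \Big(R_{w_m}\setminus\bigcup_{w\in I}C^w\Big)\times\Gm^{2d-m}. $$
  The two factors in parentheses contain $U_\lambda^{w_1}$ and
  $U_{w_m}^\mu$, so this locus is nonempty and irreducible. By (1) it is
  dense in the intersection of the $m$ divisors.

  (3) The set $f^{-1}(\partial X)$ is the union of $D$, the loci
  $\{p_d\in X^{\mu'}\}$ for $\mu'\lessdot\mu$, and the loci
  $\{p_{-d}\in X_{\lambda'}\}$ for $\lambda'\gtrdot\lambda$. Near $z$ these
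  are pulled back along the smooth map $\phi$ from divisors in
  $A_x\times\Aff^{2d}\times R_y$, which form an sncd by lemma \ref{lem:char}.
\end{proof}

{\em Example: the Schubert divisor $X^\mu\subset Gr(2,4)$.} Here $\lambda=e$,
$I_\sing=\{e\}$ and $J_\sing=\emptyset$. The slice $R_e$ is the cone
$x_1x_3=x_2x_2'$, with subscripts giving the degrees. The strict orbifold
resolution is a single weighted blow-up, and $D$ is the hypersurface with
that equation in the weighted projective stack $\PP(1,2,2,3)$.

\subsection{Removing the orbifold points}

We use the following result. A \defn{smooth stacky blow-up} of a stack with
an sncd is either a root stack along members of the divisor, or a blow-up
along a center of positive codimension that is smooth over the base and has
normal crossings with the divisor. The new sncd is supported on the preimage
of the old one together with the exceptional divisor.

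\begin{Theorem*}[{\cite[theorem 1.2]{Bergh}}]
  Let $\mathcal Y$ be a tame stack with diagonalizable stabilizers, smooth
  and of finite presentation over a quasi-compact scheme $S$. Let
  $\mathcal D$ be an ordered list of smooth, possibly disconnected, divisors
  forming an sncd relative to $S$. Then there is a sequence of smooth stacky
  blow-ups $(\mathcal Y',\mathcal D')\to(\mathcal Y,\mathcal D)$ such that the
  coarse space of $\mathcal Y'$ is smooth over $S$, and that of $\mathcal D'$
  is a relative sncd in it. Up to empty blow-ups, the sequence commutes with
  base change in $S$ and with smooth stabilizer-preserving morphisms.
\end{Theorem*}

\begin{Theorem}\label{thm:manifold}
  There is a $T$-equivariant morphism $\widehat X\to X$, from a scheme smooth
  and projective over $\ZZ$, with the following properties.
  \begin{enumerate}
  \item Over every field it is birational, and an isomorphism over the
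    smooth locus of $X$.
  \item The preimage of the singular locus is the support of an sncd
    relative to $\ZZ$.
  \item It is natural for isomorphisms of the data $(G,B,T,P,\lambda,\mu)$.
  \end{enumerate}
  The same holds with any $E_{I,J}$ containing the singular locus in place
  of the singular locus, once $(I,J)$ is added to the data. In particular it
  holds for $\partial X$.
\end{Theorem}

\begin{proof}
  Take $(I,J)=(I_\sing,J_\sing)$, or for the last statement any larger pair
  of ideals. By proposition \ref{prop:proper} and theorem
  \ref{thm:orbifold}, Bergh's theorem applies over $\ZZ$ to $Y=Y_{I,J}$ with
  the nonempty divisors $\{t_i=0\}$, ordered by $i$. Let $\widehat X$ be the
  coarse space it produces. This maps to $X$, since $Y$ does. It is
  projective by \S\ref{ssec:blowups}, as blow-ups are stacky Projs and root
  stacks do not change the coarse space.

  The open substack $Y\setminus D\iso X\setminus E_{I,J}$ is a smooth scheme.
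  So its maps to $Y$ and to $\Spec\ZZ$ are both smooth and
  stabilizer-preserving. The sequence attached to $(\Spec\ZZ,\emptyset)$ has
  no nonempty centers, hence the sequence for $Y$ does nothing over
  $Y\setminus D$. Thus $\widehat X\to X$ is an isomorphism over
  $X\setminus E_{I,J}$, and the complement of that open set in $\widehat X$
  is Bergh's relative sncd. With corollary \ref{cor:sing} this gives (1)
  and (2).

  The action and the projection $T\times Y\to Y$ are smooth and
  stabilizer-preserving, and pull back our list of divisors to the same
  list. So all the centers are $T$-stable, and the action lifts and passes
  to the coarse space. Part (3) holds because $Y$ and its list of divisors
  are natural in the data.
\end{proof}

\section{Relation to the stable map quotient}\label{sec:stable}

Let $Y_{\max}$ be the stack for $I=[\lambda,\mu)$ and $J=(\lambda,\mu]$. Here
$E_{I,J}=\partial X$, and (Z2) says that $p_{-d}\in C_\lambda$ and
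$p_d\in C^\mu$. Let $Q:=D_{(\lambda,1)}$, and let $\partial Q$ be its
intersection with the other components of $D$. On $Q$ we have $t_1=0$ and
$p_0=\lambda$, and no negative link is broken. So
\begin{equation}\label{eq:Q}
  Q=[Z'/\Gm^d],\qquad
  Z'=\{(p_1,t_2,\ldots,t_d,p_d)\colon p_1\in C_\lambda,\ p_d\in C^\mu,
  \text{ and (Z1)}\},
\end{equation}
and $Z'$ is open in $\Gamma^{(d-1)}$. By theorem \ref{thm:orbifold},
$\partial Q$ is an sncd whose dual simplicial complex is the order complex of
the open interval $(\lambda,\mu)$.

Over $\CC$, Knutson's $\quot$ is the closure, in the stack of genus zero
stable maps to $G/P$, of the maps $s\mapsto s\cdot p$ with
$p\in U_\lambda^\mu$. His $\wt X$ is the closure of the maps
$s\mapsto(s\cdot p,s)$ to $G/P\times\PP^1$, and it maps to $X$ by evaluation
over $1\in\PP^1$. (The opposite sign convention for the circle amounts to
$s\mapsto s^{-1}$.) Both are smooth Deligne-Mumford stacks
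\cite[theorem 2]{Knutson}.

\begin{Theorem}\label{thm:compare}
  Over $\CC$ there are $T$-equivariant isomorphisms $Y_{\max}\iso\wt X$
  (over $X$) and $Q\iso\quot$, taking $D$ and $\partial Q$ to the divisors
  of nodal curves.
\end{Theorem}

\begin{proof}
  Let $\Sigma\subseteq\Aff^n\times(\PP^1)^{n+1}$ be the closure of the
  subtorus $\{s_{i-1}=t_is_i,\ 1\leq i\leq n\}$. This is the standard family
  over $\Aff^n$ of chains of $\PP^1$s, with one node for each vanishing
  $t_i$. It is covered by the charts $\{\xi\eta=t_i\}$, where $\xi=s_{i-1}$
  and $\eta=s_i^{-1}$, and by two end charts with fiber coordinates
  $s_0^{-1}$ and $s_n$.

  Pull $\Sigma$ back to the open set in $\Gamma^{(n)}$ where
  $p_0\in C_\lambda$ and $p_n\in C^\mu$. The rational map $s_i\cdot p_i$ to
  $X$ is independent of $i$, and we claim that it is regular. On the end
  charts it is $s_0^{-1}*p_0$ and $s_n*p_n$. On the $i$th chart it is
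  regular where $t_i\neq0$, and where the $i$th link is
  $(a,t_i,r)\in\Gamma_w$ it equals $(\xi*a,\eta*r)$. This map is invariant
  under $\Gm^{n+1}$, acting on $\Sigma$ by $s_i\mapsto h_i^{-1}s_i$.

  Apply this to the chains defining $Q$ and $Y_{\max}$. In the second case,
  also map to $\PP^1$ by the coordinate $s$ attached to the middle point.
  The components of a fiber correspond to the \defn{runs} of the chain,
  i.e.\ the maximal sets of points joined by unbroken links. A run
  containing $p_i$ gives the map $s\mapsto s\cdot p_i$. By (Z1) this joins
  two different fixed points, except possibly for the middle run, which is
  not contracted in $\PP^1$. So the maps are stable. As $Y_{\max}$ and $Q$ are
  integral and proper, we get proper surjections $Y_{\max}\to\wt X$ and
  $Q\to\quot$.

  The stable map determines the nodes, the orbit of each run, and in the case
  of $Y_{\max}$ the middle run and middle point. By (Z1) it then determines
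  which links are broken, so it determines the chain up to rescaling. An
  automorphism of the stable map preserves each component and its two ends.
  It therefore rescales each component by an element of the stabilizer of
  the corresponding run, trivially so for the middle run. This is exactly
  the stabilizer of the chain.

  Our two maps are thus bijective on points and on automorphism groups. Over
  an \'etale chart of the target, each becomes a proper bijection between
  smooth complex algebraic spaces, which is an isomorphism by Zariski's main
  theorem.
\end{proof}

\section{Anticanonicality}\label{sec:anticanonical}

In this section we work over an algebraically closed field, of any
characteristic.

\subsection{The volume form, for $G/B$}

For $u\leq v$ in $W$, the boundary of $X_u^v\subseteq G/B$ is anticanonical
\cite[theorem 4.2.1]{Brion}, \cite[lemma 5.4]{KLS}. (In any characteristic
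this follows by adjunction, on the smooth locus, from Ramanathan's formula
\cite{Ramanathan} for the canonical classes of $X_u$ and $X^v$.) Let
$\omega_u^v$ be a rational top form with divisor $-\partial X_u^v$; for $u=v$
it is a nonzero constant.

\begin{Lemma}\label{lem:product}
  For $u\leq w\leq v$, the restriction of $\omega_u^v$ to
  $\Omega_w\iso A_w\times R_w$ is a constant multiple of
  $\omega_u^w\wedge\omega_w^v$. Also, $\omega_u^v$ is $T$-invariant.
\end{Lemma}

\begin{proof}
  The slices $A_w$ and $R_w$ are open in $X_u^w$ and $X_w^v$, and
  $U_u^v\cap\Omega_w=U_u^w\times U_w^v$ by lemma \ref{lem:chart}. So the two
  forms have the same divisor on the normal variety $\Omega_w$, and their
  ratio is a unit. As $\calO(\Omega_w)$ is an $\NN$-graded domain with only
  constants in degree $0$, the unit is constant.

  Invariance now reduces by induction to the case $u\lessdot v$, where
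  $X_u^v\iso\PP^1$ and the form is a multiple of $dz/z$.
\end{proof}

\subsection{The volume form, for $G/P$}

We write $u,v$ for $\lambda,\mu\in W^P$ when they index subvarieties of
$G/B$, and let $\pi\colon G/B\to G/P$ be the projection. It takes $C^v$
isomorphically to $C^\mu$, and $\pi^{-1}(X_\lambda)=X_u$. So
$\pi\colon X_u^v\to X$ is birational, identifying $X_u\cap C^v$ with
$X\cap C^\mu$. Let $\omega$ be the $T$-invariant rational form on $X$
corresponding to $\omega_u^v$, and define the divisor
$$ \Delta:=\sum_s\ \pi(X_{us}^v),\qquad
\text{summed over the simple reflections $s\in W_P$ with $us\leq v$.} $$

We will twice use the following remark. If a birational morphism of normal
varieties maps a prime divisor dominantly to a prime divisor, then a rational
top form has the same order along both. Indeed their local rings are discrete
valuation rings of one field, and one dominates the other, so they are equal.

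\begin{Lemma}\label{lem:Delta}
  The divisor of $\omega$ is $-\partial X-\Delta$, and no component of
  $\Delta$ lies in $\partial X$. We have $\Delta=0$ iff the interval $[u,v]$
  of $W$ is contained in $W^P$.
\end{Lemma}

The divisor $\partial X+\Delta$ is the anticanonical divisor of
\cite[lemma 5.4]{KLS}.

\begin{proof}
  If $y\in[u,v]$ is not in $W^P$, then $ys<y$ for some simple $s\in W_P$. As
  $us>u$, the lifting property \cite[proposition 2.2.7]{BjBr} gives
  $us\leq y$. Since $us\notin W^P$, this proves the last claim. It also
  shows that the covers of $u$ in $[u,v]\setminus W^P$ are exactly the $us$
  in the definition of $\Delta$. So the first claims hold on $X\cap C^\mu$.
  The remaining prime divisors of $X$ are the $X_\lambda^{\mu'}$ with
  $\lambda\leq\mu'\lessdot\mu$. Each is the image of the corresponding
  boundary component of $X_u^v$, so $\omega$ has a simple pole there.
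\end{proof}

\subsection{The volume form on chains}

\begin{Proposition}\label{prop:form}
  The rational top form
  $$ \omega_n:=p_0^*\omega\wedge\frac{dt_1}{t_1}\wedge\cdots\wedge
  \frac{dt_n}{t_n} $$
  on $\Gamma^{(n)}$ is invariant under $T\times\Gm^{n+1}$, and has a simple
  pole along every component of $\{t_1\cdots t_n=0\}$.
\end{Proposition}

\begin{proof}
  Invariance follows from that of $\omega$. Generically $p_j=m\cdot p_0$ for
  a monomial $m$ in the $t_i$, so $p_j^*\omega-p_0^*\omega$ is a multiple of
  $dm/m$. Hence we may replace $p_0$ by any $p_j$ in the definition.

  By corollary \ref{cor:flat}, only one $t_i$ vanishes at the generic point
  of a component. Near that point $\Gamma^{(n)}$ is
  $\Gamma_w\times\Gm^{n-1}$ for some $w$. So it suffices to treat the
  divisor $\{t=0\}$ in $\Gamma_w$.

  If $P=B$, then by \eqref{eq:link} and lemma \ref{lem:product}, up to a
  nonzero constant
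  $$ \omega_1\ =\ \omega_u^w(a)\wedge\omega_w^v(t*r)\wedge\frac{dt}t
  \ =\ \omega_u^w(a)\wedge\omega_w^v(r)\wedge\frac{dt}t, $$
  the second equality by the invariance of $\omega_w^v$. The pole is simple.

  For general $P$, let $\Gamma'_w$ be the chart for $X_u^v\subseteq G/B$ at
  the same element $w\in W^P$. The map $(p,t,q)\mapsto(\pi p,t,\pi q)$ takes
  graph to graph and big cell to big cell, so gives a birational morphism
  $\Gamma'_w\to\Gamma_w$ matching the two forms. Over $t=0$ it is the
  restriction to open sets of the product of the birational projections
  from $X_u^w$ to $X_\lambda^w$ and from $X_w^v$ to $X_w^\mu$. So it is
  dominant there, and the two poles have the same order.
\end{proof}

\subsection{Spheres and balls}

If a torus $H$ acts on a smooth variety $Z$, then the canonical bundle of
$[Z/H]$ is that of $Z$ with its natural linearization, because $H$ acts
trivially on its Lie algebra. As in \cite[\S8]{Knutson}, call a divisor
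\defn{equivariantly anticanonical} if it is cut out by a $T$-invariant
anticanonical section.

\begin{Theorem}\label{thm:anticanonical}
  Let $(Y,\partial Y)$ be either $(Q,\partial Q)$, or one of the resolutions
  $Y_{I,J}$ of theorem \ref{thm:orbifold} with the reduced preimage of
  $\partial X$. Let $\Delta_Y$ be the closure of the locus of unbroken chains
  whose points lie in $\Delta\cap U_\lambda^\mu$. Then
  $\partial Y+\Delta_Y$ is equivariantly anticanonical. Moreover, the
  following are equivalent:
  \begin{enumerate}
  \item $\partial Y$ is equivariantly anticanonical;
  \item some positive multiple of $K_Y+\partial Y$ is linearly trivial;
  \item the interval $[u,v]$ of $W$ is contained in $W^P$;
  \item the order complex of $(\lambda,\mu)\subseteq W/W_P$ is a sphere;
  \item the dual simplicial complex of $\partial Y_{\max}$ is a sphere.
  \end{enumerate}
  In particular, for $P=B$ the nodal divisors in $\wt X$ and in $\quot$ are
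  equivariantly anticanonical.
\end{Theorem}

For $Q$ the chains meant are those of \eqref{eq:Q}, and the empty complex
counts as a sphere.

\begin{proof}
  In each case $Y$ is the quotient, by a subtorus of $\Gm^{n+1}$, of a smooth
  open set in some $\Gamma^{(n)}$. By proposition \ref{prop:form}, $\omega_n$
  descends to a $T$-invariant rational section of the canonical bundle of
  $Y$, with simple poles along the divisors of broken chains. On the unbroken
  chains its divisor is given by lemma \ref{lem:Delta}. In all, its divisor
  is $-\partial Y-\Delta_Y$.

  By lemma \ref{lem:Delta}, (3) is equivalent to $\Delta_Y=0$, so
  (3)$\implies$(1)$\implies$(2). If (2) holds, then a multiple of the
  effective divisor $\Delta_Y$ is the divisor of a regular function. That
  function is constant, as $Y$ is proper and integral, so $\Delta_Y=0$.

  Bj\"orner and Wachs \cite{BjornerWachs} (see also
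  \cite[theorem 2.7.7]{BjBr}) show that the order complex of an open interval
  of $W^P$ is a sphere if (3) holds, and a ball otherwise. This gives
  (3)$\iff$(4). By theorem \ref{thm:orbifold}(2), the same result for the
  interval from $(\lambda,0)$ to $(\mu,1)$ in $(W\times S_2)/W_P$ gives
  (3)$\iff$(5).
\end{proof}

{\em Example: $X=\PP^2$.} Here $\partial X$ consists of two coordinate lines,
and $\Delta$ is the third, which joins $\lambda$ to $\mu$. The quotient $Q$
is $\PP(1,2)$, with $\partial Q$ an ordinary point and $\Delta_Q$ the
orbifold point. Their degrees add to $1+\frac12=\deg(-K_Q)$. So the orbifold
point found on exterior ridges in \cite[\S8.3]{Knutson} is here exactly what
the boundary lacks to be anticanonical.

\section{Two obstructions for manifolds}\label{sec:no}

We work over $\CC$, with $G=PGL_n$ and $P=B$. One might want a log resolution
to be a manifold, to be choice-free, and to have anticanonical boundary.
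Theorem \ref{thm:manifold} gives the first two properties, and theorem
\ref{thm:anticanonical} the last two. Brick manifolds have the first and third
(see e.g.\ \cite[proposition 3.18]{Casals}). Part (1) below shows that one
cannot have all three, since a resolution natural in the sense of theorem
\ref{thm:manifold}(3) inherits the diagram automorphism. Part (2) shows that
even with choices, a manifold cannot in general carry divisors arranged like
the $D_{(w,0)}$ in $\wt X$.

\begin{Theorem}\label{thm:no}
  \begin{enumerate}
  \item Let $n=3$, and let $Y$ be a smooth complete variety containing
    $U=U_e^{w_0}$ as the complement of an sncd $D$. If the action of $T$ and
    the diagram automorphism $\theta$ both extend from $U$ to $Y$, then $D$
    is not anticanonical.
  \item Let $n=5$, $u=32154$ and $v=53241$. There is no $T$-equivariant
    resolution $f\colon Y\to X_u^v$ by a smooth variety having $T$-stable
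    prime divisors $D_w$, $w\in(u,v]$, such that $f(D_w)=X_w^v$ and the
    divisors along each maximal chain have a common point.
  \end{enumerate}
\end{Theorem}

\begin{proof}
  (1) Let $\alpha,\beta$ be the simple roots, $\gamma=\alpha+\beta$, and
  $T'=\ker\gamma\iso\Gm$. The cell $C_e$ is a representation of $T$ with
  weights $-\alpha,-\beta,-\gamma$. So the fixed locus $C=U^{T'}$ is the
  punctured axis of weight $-\gamma$. Its closure in $Y$ is a component of
  $Y^{T'}$, hence a smooth curve. Let $y=\lim_{t\to\infty}t\cdot c\in Y$ for
  $c\in C$. This point is fixed by $T$ and by $\theta$, and lies in $D$ since
  $U^T=\emptyset$.

  The $T'$-weights on $TY$ are constant along $\overline C$, so the
  $T$-weights on $T_yY$ are
  $$ -\gamma,\qquad -\alpha+k\gamma,\qquad -\beta+l\gamma $$
  for some integers $k,l$. They are distinct modulo $\gamma$, and $\theta$
  permutes them while exchanging $\alpha$ and $\beta$. Hence $k=l$.

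  Each component of $D$ through $y$ is smooth and $T$-stable, so has a local
  equation that is a $T$-eigenfunction. This equation does not vanish on $C$,
  so it is $T'$-invariant. Its differential therefore spans the unique
  $T'$-fixed line in $T_y^*Y$. As $D$ is an sncd, exactly one component
  passes through $y$, and it has normal weight $-\gamma$. So the fiber of
  $\calO(K_Y+D)$ at $y$ has weight
  $$ (\alpha-k\gamma)+(\beta-k\gamma)=(1-2k)\gamma\neq0. $$
  But $H^0(Y,\calO(K_Y+D))$ injects into $H^3(U;\CC)$
  \cite[3.2.13--14]{Deligne}, on which the connected group $T$ acts
  trivially. So every section is invariant, and must vanish at $y$.

  (2) We have $\ell(u)=4$ and $\ell(v)=8$. The five permutations
  $$ v'\ =\ 53142,\quad 52341,\quad 35241,\quad 53214,\quad 43251 $$
  are covered by $v$, and lie above $u$ by the tableau criterion. The
  tangent weights at $v$ of the curves $X_{v'}^v$ are, in the same order,
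  $$ \beta_1=y_1-y_2,\quad\beta_2=y_2-y_3,\quad\beta_3=y_3-y_5,\quad
  \beta_4=y_1-y_4,\quad\beta_5=y_4-y_5. $$
  They generate the root lattice, so the four-dimensional torus $T$ acts
  faithfully on the normal fourfold $X_u^v$. Thus $X_u^v$ is a toric
  variety, and $Y$ would be a smooth one. Let $n_w$ be the primitive
  generator of the ray of $D_w$; it lies in the cone of $X_w^v$.

  Extend the $i$th of the $v'$ to a maximal chain
  $u\lessdot w_1\lessdot w_2\lessdot v'\lessdot v$. The four corresponding
  divisors meet and $Y$ is smooth, so $n_{w_1},n_{w_2},n_{v'},n_v$ form a
  basis of the cocharacter lattice. The first three lie in the cone of the
  curve $X_{v'}^v$, so are orthogonal to $\beta_i$. As $\beta_i$ is
  primitive, $\langle\beta_i,n_v\rangle=\pm1$. This holds for all five $i$.
  Pairing $n_v$ with $\beta_1+\beta_2+\beta_3=\beta_4+\beta_5$ now makes an
  odd number equal to an even one.
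\end{proof}

\end{document}
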